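# The lonely runner conjecture over $\mathbb F_q[T]$ for large $q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C_k(q)$ be the least size of a family of nonzero polynomials over $\mathbb F_q$ with loneliness less than $q^{-k}$. Chow and Rimanić conjectured that $C_k(q)=1+q+\dots+q^k$. Hu disproved this for $(q,k)=(2,3)$, and proved $C_k(q)\ge q^k+c_kq^{2/3}$ for large $q$. We prove the conjectured equality for every $k\ge2$ and every $q\ge k^{ck}$, where $c$ is an absolute constant. The extremal families are exactly the projective $k$-spaces of polynomials. We also prove a stability theorem whose exponent is best possible for square $q$.

## 1. Introduction

For $\beta=\sum_i b_iT^i\in\mathbb F_q((T^{-1}))$, let $\|\beta\|=q^{-m}$, where $m\ge1$ is least with $b_{-m}\ne0$. Put $\|\beta\|=0$ if there is no such $m$. The *loneliness* of a finite set $\mathcal F\subset\mathbb F_q[T]\setminus\{0\}$ is
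$$\delta(\mathcal F)=\sup_{\alpha\in T^{-1}\mathbb F_q[[T^{-1}]]}\ \min_{f\in\mathcal F}\|\alpha f\|.$$
Nonzero scalar factors do not affect it, so the polynomials may be taken monic. Put
$$C_k(q)=\min\{|\mathcal F|:\delta(\mathcal F)<q^{-k}\},\qquad Q_k=1+q+\dots+q^k .$$
The function-field lonely runner conjecture of Chow and Rimanić [CR] asserts that $C_k(q)=Q_k$.

### Previous results

Chow and Rimanić proved $q^k+1\le C_k(q)\le Q_k$, which settles $k=1$. They also proved the conjecture for families of degree at most about $q$, and showed that $C_2(q)\ge q^2+0.4877q-O(1)$.

To my knowledge, the best previous results without a degree restriction are those of Hu [Hu]:

* $C_3(2)\le13<15$, so the conjecture needs some restriction on $(q,k)$.
* $C_k(q)\ge q^k+c_kq^{2/3}$ for fixed $k\ge 2$ and large $q$.
* $C_2(q)\ge q^2+(0.5829\ldots-o(1))q$.

Hu also obtained the bound $q^k+(\frac12-o(1))q^{k-1}$ under an additional "packet-free" hypothesis. Conjecture 8.1 of [Hu] states that $C_k(q)=Q_k$ once $q$ is large in terms of $k$.

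### New results

We prove that conjecture and determine the extremal families. A *projective $k$-space of polynomials* is the set of all monic elements of a $(k+1)$-dimensional $\mathbb F_q$-subspace of $\mathbb F_q[T]$. It has $Q_k$ elements.

**Theorem A.** *There is an absolute constant $c$ such that, for all $k\ge2$ and all prime powers $q\ge k^{ck}$,*
$$C_k(q)=1+q+\dots+q^k.$$
*The families of monic polynomials attaining the minimum are exactly the projective $k$-spaces of polynomials.*

This follows from a stronger statement.

**Theorem B.** *There is an absolute constant $c_0$ with the following property. Let $k\ge2$ and $q\ge k^{c_0k}$, and let $\mathcal F$ be a nonempty set of monic polynomials with*
$$|\mathcal F|\le q^k+k^{-c_0k}q^{k-1/2}.$$
*Then $\delta(\mathcal F)<q^{-k}$ if and only if $\mathcal F$ contains a projective $k$-space of polynomials.*

The exponent $k-\frac12$ cannot be increased.

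**Proposition C.** *If $q$ is a square and $k\ge2$, there is a set of $Q_k+q^{k-1/2}$ monic polynomials that has loneliness less than $q^{-k}$ and contains no projective $k$-space of polynomials.*

We do not determine $C_k(q)$ for $q<k^{ck}$, and we do not optimise the constants.

### Method and credits

We use the reformulation from [CR] as a problem about covering by subspaces. A nearly disjoint cover forces many relations $Af+Bg+Ch=0$ with coefficients of degree less than $k$. Extracting relations from triple intersections goes back to Tao [T] in the integer setting. Hu [Hu, §7] identified the difficulty in the present setting: the coefficients of different relations need not be compatible.

We show that many of the relations have *constant* coefficients, so that $\mathcal F$ has many collinear triples. For polynomials of small degree this follows from Weil's bound (§4). For large degree we construct a low-degree model of the relations and use it to sieve out those with nonconstant coefficients (§5). Incidence counting then gives a projective $k$-space containing many points of $\mathcal F$ (§6). A local argument shows that all its points belong to $\mathcal F$ (§7).

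Several steps adapt known techniques. Lemma 2 treats a GCD sum as an integral over a torus, as in [ABS]. Lemma 6 uses the doubling argument familiar from Sylvester–Gallai configurations and two-query locally correctable codes (see [BDSS]), together with the idea of a Freiman model. Lemma 7 uses Brun's pure sieve. Our theorems are analogues of the blocking-set theorems of Bose–Burton [BB], Bruen [Br] and Beutelspacher [Be], and the example in Proposition C is the classical Baer cone.

The only non-elementary input is the following consequence of Weil's Riemann hypothesis for curves; see [R, Proposition 4.3 and Chapter 9] or the statement in [BL].

**Weil's theorem.** *Let $\chi$ be a nonprincipal Dirichlet character modulo a polynomial of degree $D$ over $\mathbb F_q$. Then $\sum_{u\text{ monic}}\chi(u)z^{\deg u}$ is a polynomial of degree less than $D$, and its inverse roots have modulus at most $\sqrt q$.*

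Expanding this polynomial in terms of its inverse roots gives
$$\Big|\sum_{u\text{ monic},\ \deg u\le m}\chi(u)\Big|\le2^Dq^{m/2}.\tag{1}$$

### Conventions

Throughout, $k\ge2$. In the proof of Theorem B we put
$$\kappa=k^{-c_1k},\qquad \varepsilon=\kappa q^{-1/2},\qquad \eta=10\varepsilon,$$
and assume $q\ge k^{c_2k}$. Here $c_1$ is a sufficiently large absolute constant, and $c_2$ is sufficiently large in terms of $c_1$. The phrase "$q$ is large" refers to this assumption. The notation $a\gg b$ means $a\ge k^{-c'k}b$, with $c'$ absolute and independent of $c_1,c_2$.

## 2. The covering problem

Let $S_n$ be the space of binary forms of degree $n$ in $\mathbb F_q[X,Y]$, with $S_n=0$ for $n<0$. Homogenisation identifies the polynomials of degree at most $n$ with $S_n$. A *prime* is an irreducible form up to scalars, and $\operatorname{ord}_v$ denotes the multiplicity of the prime $v$.

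A set of monic polynomials of degree at most $D$ thus becomes a subset of the projective space $\mathbb P(S_D)$. We use the same letter for a point and for a fixed representative of it.

Let $\Omega$ be the dual space of $S_{D+k-1}$, with uniform probability measure. For $f\in\mathbb P(S_D)$ put
$$U_f=fS_{k-1},\qquad K_f=U_f^\perp\subset\Omega.$$
Then $\Pr(K_f)=q^{-k}$. Call $\mathcal F\subset\mathbb P(S_D)$ a *cover* if $\bigcup_{f\in\mathcal F}K_f=\Omega$.

Each $\alpha$ defines a functional $x_\alpha\in\Omega$, which sends a polynomial $u$ to the coefficient of $T^{-1}$ in $\alpha u$. Every functional arises in this way. Also $\|\alpha f\|<q^{-k}$ exactly when $x_\alpha\in K_f$. Hence, as observed in [CR],
$$\delta(\mathcal F)<q^{-k}\iff\mathcal F\text{ is a cover}.$$

For fixed $x$, the condition $x\in K_f$ consists of $k$ linear equations in $f$. Therefore
$$\mathbb P(W)\text{ is a cover whenever }W\subset S_D\text{ has dimension }k+1.\tag{2}$$
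This proves the "if" part of Theorem B.

For subspaces $U,V\subset S_{D+k-1}$ we have
$$\Pr(x\perp V\mid x\perp U)=q^{-\dim V+\dim(U\cap V)}.\tag{3}$$
If $V_i\supset U$ and the spaces $V_i/U$ are linearly independent, then the events $x\perp V_i$ are independent conditionally on $x\perp U$.

Define
$$d(f,g)=D-\deg\gcd(f,g).$$
Call $f,g$ *near* if $d(f,g)<k$; this includes $f=g$. With $d=d(f,g)$,
$$U_f\cap U_g=\operatorname{lcm}(f,g)\,S_{k-1-d}.\tag{4}$$
So $K_f$ and $K_g$ are independent events unless $f,g$ are near. If they are near, a dimension count gives
$$U_f+U_g=\gcd(f,g)\,S_{k-1+d}.\tag{5}$$

Let $\mathcal P$ be the set of primes of degree less than $k$, and put $p_v=q^{-\deg v}$. There are $q+1$ primes of degree one and at most $q^m/m$ primes of degree $m\ge2$. Since $1-p\ge4^{-p}$ for $0\le p\le\frac12$, we get
$$\sum_{v\in\mathcal P}p_v\le3\log k,\qquad\prod_{v\in\mathcal P}(1-p_v)\ge k^{-5}.\tag{6}$$

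**Lemma 1.** *Let $h\in\mathbb P(S_D)$.*

*(a) The kernels $K_w$ with $w\ne h$ near $h$ together cover at most a proportion $1-k^{-5}$ of $K_h$.*

*(b) Let $W\subset S_D$ be a subspace with $\dim W\le k+1$ and $h\notin W$. For every $\mathcal S\subset\mathbb P(W)$,*
$$\Pr\Big(\bigcup_{w\in\mathcal S}K_w\Bigm|K_h\Big)\le|\mathcal S|q^{-k}+\frac{k^2}q.$$

*Proof.* For a prime $v\mid h$, let $H_v=(h/v)S_{k-1+\deg v}$. This space contains $U_h$ with codimension $\deg v$. If $\sum_vP_v/v$ is a polynomial, with the sum over distinct primes, then $v\mid P_v$ for each $v$. So the spaces $H_v/U_h$ are linearly independent. Conditionally on $K_h$, the events $x\perp H_v$ are therefore independent, with probabilities $p_v$.

Let $w\ne h$ be near $h$. Choose a prime $v$ with $\operatorname{ord}_vw<\operatorname{ord}_vh$. Then $v\in\mathcal P$, and (5) gives $H_v\subset U_h+U_w$. Hence $K_h\cap K_w\subset H_v^\perp$. Part (a) follows from (6).

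For (b), each $w$ that is not near $h$ contributes $q^{-k}$. Among the points of $\mathbb P(W)$ near $h$, choose a basis $w_1,\dots,w_m$ of their span. If $w$ lies in this span and $\operatorname{ord}_vw<\operatorname{ord}_vh$, then $\operatorname{ord}_vw_i<\operatorname{ord}_vh$ for some $i$. There are at most $(k+1)(k-1)$ such primes $v$. Each corresponding event $x\perp H_v$ has conditional probability at most $1/q$. ∎

## 3. A regular subfamily

Fix a cover $\mathcal F\subset\mathbb P(S_D)$ of size $N\le(1+\varepsilon)q^k$. The union bound gives $N\ge q^k$. For $f\in\mathcal F$ put
$$\beta(f)=\Pr\Big(\bigcup_{g\in\mathcal F\setminus\{f\}}K_g\Bigm|K_f\Big),\qquad
\Gamma(f)=\sum_{g\in\mathcal F\text{ near }f}q^{-d(f,g)}.$$
The multiplicity $\Phi_{\mathcal F}=\sum_{f\in\mathcal F}1_{K_f}$ is at least one everywhere. Hence
$$\sum_{f\in\mathcal F}\beta(f)=q^k\,\mathbb E\big[\Phi_{\mathcal F}1_{\Phi_{\mathcal F}\ge2}\big]\le2q^k\,\mathbb E[\Phi_{\mathcal F}-1]\le2\varepsilon q^k.\tag{7}$$

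**Lemma 2.** $\displaystyle\sum_{f\in\mathcal F}\Gamma(f)\le4k(10k)^kq^{1/10}N$.

*Proof.* Fix $0\le j<k$ and put $r=10k$. Assign independent uniform points $\xi(v)$ of the unit circle to the primes, and extend $\xi$ multiplicatively to nonzero forms up to scalars. Put
$$F=\sum_{f\in\mathcal F}\xi(f),\qquad B=\sum_{b\in\mathbb P(S_j)}\xi(b).$$
Then $\mathbb E|FB|^2$ counts the solutions of $af=bg$, up to scalars, with $a,b\in\mathbb P(S_j)$ and $f,g\in\mathcal F$. It is therefore at least the number of ordered pairs with $d(f,g)=j$.

A form of degree $rj$ has at most $r^{rj}$ ordered factorisations into $r$ factors, up to scalars. So $\mathbb E|B|^{2r}\le Q_j^rr^{rj}$. We also have $|F|\le N$ and $\mathbb E|F|^2=N$. By Hölder's inequality,
$$\mathbb E|FB|^2\le r^jQ_j\big(\mathbb E|F|^{2r/(r-1)}\big)^{(r-1)/r}\le r^jQ_jN^{1+1/r}\le4r^jq^{j+1/10}N.$$
Divide by $q^j$ and sum over $j$. ∎

**Lemma 3.** *For every $f\in\mathcal F$ and every prime $v$,*
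$$\#\{g\in\mathcal F:\operatorname{ord}_vg>\operatorname{ord}_vf\}\le q^k\big(\varepsilon+\beta(f)+\Gamma(f)/q\big).$$

*Proof.* Let $n$ be the number on the left and let $a=\operatorname{ord}_vf$. Let $V$ be the space of multiples of $v^{a+1}$ in $S_{D+k-1}$. Choose $x\in K_f$ and $y\in V^\perp$ independently and uniformly. Then $x+y$ is uniform on $(U_f\cap V)^\perp$.

With probability $1-\beta(f)$, the point $x$ lies in no other kernel of the family. Suppose this happens. If $\operatorname{ord}_vg>a$, then $U_g\subset V$, so $x+y\notin K_g$. Since $\mathcal F$ is a cover, $x+y\in K_g$ for some $g\in\mathcal F$ with $\operatorname{ord}_vg\le a$.

Fix any $g$ with $\operatorname{ord}_vg\le a$. By (3),
$$\Pr(x+y\in K_g)=q^{-k+\dim(U_f\cap U_g\cap V)}.$$
If $g$ is not near $f$, this equals $q^{-k}$.

If $g$ is near $f$, note that $\operatorname{ord}_v\operatorname{lcm}(f,g)=a$. By (4), the space $U_f\cap U_g$ has dimension $k-d(f,g)$ and is not contained in $V$. The probability is then at most $q^{-d(f,g)-1}$.

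Summing over $g$ gives
$$1-\beta(f)\le(N-n)q^{-k}+\Gamma(f)/q,$$
which implies the lemma. ∎

Let $\mathcal G_0$ consist of the $f\in\mathcal F$ with $\beta(f)\le8\varepsilon$ and $\Gamma(f)\le q^{1/8}$. By (7) and Lemma 2, and since $q$ is large, each condition excludes at most $q^k/4$ elements.

Let $e_0$ be the greatest common divisor of the members of $\mathcal G_0$, and put $\mathcal G=\{f/e_0:f\in\mathcal G_0\}$. Division by $e_0$ preserves $d(f,g)$ and all linear relations among the spaces $U_f$. It therefore preserves the joint distribution of the events $K_f$.

**In §§4–6, $D$ denotes the degree of the members of $\mathcal G$**, and $\Omega$ is defined accordingly. We have:

* **(G0)** $q^k/2\le|\mathcal G|\le2q^k$.
* **(G1)** For each $f\in\mathcal G$, the kernels of the other members of $\mathcal G$ cover at most a proportion $\eta$ of $K_f$.
* **(G2)** For each $f\in\mathcal G$, $\ \sum_{g\in\mathcal G\text{ near }f}q^{-d(f,g)}\le q^{1/8}$.
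* **(G3)** Every prime divides at most $\eta q^k$ members of $\mathcal G$.

For (G3), apply Lemma 3 to a member of $\mathcal G_0$ with least $\operatorname{ord}_v$, and use $9\varepsilon+q^{-7/8}\le\eta$.

## 4. Many collinear triples

For $f\in\mathcal G$ and $\mathcal S\subset\mathcal G\setminus\{f\}$, put
$$\operatorname{Col}_f(\mathcal S)=\#\{(g,h)\in\mathcal S^2:\langle f,g\rangle=\langle f,h\rangle\},$$
where spans are over $\mathbb F_q$. The following is the main step.

**Proposition 4.** *Suppose $D>k$. There is a set $\mathcal H\subset\mathcal G$ with $|\mathcal H|\ge q^k/10$ having the following property. For each $f\in\mathcal H$ there is a set $\mathcal E_f\subset\mathcal H$, containing $f$ and of size at most $q^k/100$, such that*
$$\operatorname{Col}_f(\mathcal S)\gg q^k/\eta$$
*for every $\mathcal S\subset\mathcal H\setminus\mathcal E_f$ with $|\mathcal S|\ge q^k/100$.*

Put
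$$s=2\lceil12\log k\rceil,\qquad L=sk.$$
We treat $D\le2L$ here and $D>2L$ in §5. Both cases use the Cauchy–Schwarz inequality in the form
$$\mathbb EZ^2\ge\frac{(\mathbb EZ)^2}{\Pr(Z>0)}\qquad(Z\ge0,\ \mathbb EZ>0).\tag{8}$$

**Lemma 5.** *Proposition 4 holds when $k<D\le2L$.*

*Proof.* Take $\mathcal H=\mathcal G$, and let $\mathcal E_f$ consist of the members not coprime to $f$. By (G3), $|\mathcal E_f|\le D\eta q^k\le q^k/100$.

Fix $f$ and $\mathcal S$. Since $q>D$, after a linear change of $X,Y$ we may assume that $f(T,1)$ has degree exactly $D$. Dehomogenise and put $\mathcal O=\mathbb F_q[T]/(f)$. Then $S_{D+k-1}/U_f=\mathcal O$, so $K_f$ is the dual space of $\mathcal O$.

Let $\lambda(u)$ be the coefficient of $T^{D-1}$ in the remainder of $u$ modulo $f$. If this remainder is nonzero of degree $m$, then the least $i\ge0$ with $\lambda(T^iu)\ne0$ is $D-1-m$. Consequently, the functionals $x_a(u)=\lambda(au)$, for $a\in\mathcal O$, parametrise $K_f$ bijectively, and
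$$x_a\in K_g\iff\deg(ag\bmod f)<D-k.$$

Let $G=\mathcal O^\times/\mathbb F_q^\times$. Let $I\subset G$ consist of the classes of the monic polynomials of degree less than $D-k$ that are coprime to $f$. Since $f$ has at most $D\le q/2$ prime factors,
$$|\mathcal O^\times|\ge\tfrac12|\mathcal O|,\qquad\tfrac12q^{D-1}\le|G|\le2q^{D-1},\qquad\tfrac12q^{D-k-1}\le|I|\le2q^{D-k-1}.$$

For uniform $a\in G$ put $Z(a)=\#\{g\in\mathcal S:ag\in I\}$. Then $\mathbb EZ=|\mathcal S||I|/|G|$ lies between $1/400$ and $8$. By (G1), $\Pr(Z>0)\le2\eta$.

Two members $g,h\in\mathcal S$ have the same class in $G$ exactly when $g-\gamma h\in\mathbb F_qf$ for some $\gamma\in\mathbb F_q^\times$, because their degrees are at most $D$. Hence
$$\sum_{\chi\in\widehat G}\Big|\sum_{g\in\mathcal S}\chi(g)\Big|^2=|G|\operatorname{Col}_f(\mathcal S).$$
Parseval's identity and (1) now give
$$\mathbb EZ^2=\frac1{|G|^2}\sum_{\chi\in\widehat G}\Big|\sum_{g\in\mathcal S}\chi(g)\Big|^2\Big|\sum_{u\in I}\chi(u)\Big|^2\le64+2\cdot4^Dq^{-k}\operatorname{Col}_f(\mathcal S).$$
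By (8), the left side is at least $1/(2\cdot400^2\eta)$. Since $q$ is large and $4^D\le4^{2L}=k^{O(k)}$, the claim follows. ∎

## 5. The case of large degree

Assume $D>2L$. Call $f,g$ *far* if $d(f,g)>L$. A far pair satisfies no nontrivial relation $Af+Bg=0$ with $A,B$ forms of a common degree at most $L$.

Fix $f\in\mathcal G$. By (G3), $\sum_{g\in\mathcal G}\deg\gcd(f,g)\le D\eta q^k$. Each $g$ that is not far from $f$ contributes more than $D/2$. Hence
$$\#\{g\in\mathcal G:g\text{ is not far from }f\}\le2\eta q^k.\tag{9}$$

### 5.1. A low-degree model

**Lemma 6.** *There are a set $\mathcal H_0\subset\mathcal G$ with $|\mathcal H_0|\ge q^k/9$, and nonzero forms $M_h,N_h$ for $h\in\mathcal H_0$, such that:*

*(i) the $M_h$ have a common degree, the $N_h$ have a common degree, and $\deg(M_hN_h)\le q^{1/8}$;*

*(ii) if $f,g,h\in\mathcal H_0$ and $Af+Bg+Ch=0$, with $A,B,C\in S_j$ and $j<k$, then*
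$$A\frac{M_f}{N_f}+B\frac{M_g}{N_g}+C\frac{M_h}{N_h}=0.$$

*Proof.* **Step 1: weighted triples.** Put $\Phi=\sum_{f\in\mathcal G}1_{K_f}$. For $f,g,h\in\mathcal G$ define
$$\nu(f,g,h)=q^{2k}\,\mathbb E\big[1_{K_f\cap K_g\cap K_h}/\Phi\big],$$
where the integrand is zero outside the intersection. This weight is symmetric, and
$$\sum_{h\in\mathcal G}\nu(f,g,h)=1\quad\text{if }f,g\text{ are not near}.\tag{10}$$

For a far pair $f,g$, let $\mathcal B(f,g)$ consist of those $h\in\mathcal G$ that are near $f$, or are near $g$, or satisfy $U_h\cap(U_f+U_g)=0$.

Suppose $h$ is near $f$. Every element of $U_f+U_h$ is divisible by $\gcd(f,h)$, which has degree at least $D-k+1$. If a nonzero element of $U_g$ had this divisor, we would have $d(f,g)\le2k-2\le L$. Thus $U_g\cap(U_f+U_h)=0$, and (5) gives $\Pr(K_h\mid K_f\cap K_g)=q^{-d(f,h)}$. The same argument applies with $f,g$ interchanged. By (G0) and (G2),
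$$\sum_{h\in\mathcal B(f,g)}\Pr(K_h\mid K_f\cap K_g)\le2q^{1/8}+2\le4q^{1/8}.$$
Splitting according to whether $\Phi\le q^{1/4}$, we obtain
$$\sum_{h\in\mathcal B(f,g)}\nu(f,g,h)\le\Pr(\Phi\le q^{1/4}\mid K_f\cap K_g)+4q^{-1/8}.\tag{11}$$
For fixed $f$, property (G1) gives
$$\sum_{g\text{ far from }f}\Pr(\Phi\le q^{1/4}\mid K_f\cap K_g)\le q^k\,\mathbb E\big[(\Phi-1)1_{\Phi\le q^{1/4}}\mid K_f\big]\le\eta q^{k+1/4}.\tag{12}$$

Call $(f,g,h)$ *admissible* if $f,g$ are far and $h\notin\mathcal B(f,g)$. No two members of an admissible triple are near, and the triple satisfies
$$Ch=Af+Bg\quad\text{for some }A,B,C\in S_{k-1}\text{ with }C\ne0.\tag{13}$$
By (9)–(12), for each $f$ the admissible triples beginning with $f$ have total weight at least
$$|\mathcal G|-2\eta q^k-\eta q^{k+1/4}-4q^{-1/8}|\mathcal G|\ge\tfrac34|\mathcal G|.$$

**Step 2: growth.** Let $\mathcal A\subset\mathcal G$ with $0<|\mathcal A|\le|\mathcal G|/4$. By (10) and symmetry, the admissible triples with $f,h\in\mathcal A$ have total weight at most $|\mathcal A|^2$. So those with $f\in\mathcal A$ and $h\notin\mathcal A$ have weight at least $|\mathcal A||\mathcal G|/2$.

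Some $g$ accounts for at least $|\mathcal A|/2$ of this weight. For this $g$, each $h$ accounts for weight at most one, again by (10). Thus at least $|\mathcal A|/2$ elements $h\notin\mathcal A$ satisfy (13) with this $g$ and some $f\in\mathcal A$.

Start with $\mathcal A=\{g_0\}$ and repeatedly adjoin these elements. Let $g_i$ be the element $g$ used at step $i$. After $t=O(k\log q)$ steps we obtain a set $\mathcal A$ with $|\mathcal A|>|\mathcal G|/4\ge q^k/8$. With $n=t(k-1)$, every $h\in\mathcal A$ has a representation
$$N_hh=\sum_{i=0}^tA_{h,i}g_i,\qquad N_h,A_{h,i}\in S_n,\quad N_h\ne0.\tag{14}$$
This follows by induction on the steps. For a new element, multiply (13) by $N_f$ and substitute the representation of $f$. For an old element, multiply its representation by $Y^{k-1}$.

**Step 3: the model.** Put $m=3n+k-1$ and
$$\mathcal R=\Big\{(R_0,\dots,R_t)\in S_m^{t+1}:\sum_iR_ig_i=0\Big\}.$$
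Let $V$ be the annihilator of $\mathcal R$ in $\mathbb F_q(X,Y)^{t+1}$. It contains $(g_0,\dots,g_t)$. If $\mathcal R$ has rank $r\le t$ over $\mathbb F_q(X,Y)$, Cramer's rule gives a basis of $V$ with all entries in $S_{rm}$.

Let $z$ be a uniformly random $\mathbb F_q$-linear combination of this basis, and put $M_h=\sum_iA_{h,i}z_i$. By (14), the linear form $z\mapsto M_h$ does not vanish on $V$. So it does not vanish on every basis vector, and $\Pr(M_h=0)\le1/q$.

We may therefore fix $z$ so that $\mathcal H_0=\{h\in\mathcal A:M_h\ne0\}$ has at least $(1-1/q)q^k/8\ge q^k/9$ elements. Moreover,
$$\deg(M_hN_h)\le2n+tm=O(k^3\log^2q),$$
which is at most $q^{1/8}$. This proves (i).

Given a relation as in (ii), equation (14) shows that the vector with entries
$$Y^{k-1-j}\big(AN_gN_hA_{f,i}+BN_fN_hA_{g,i}+CN_fN_gA_{h,i}\big)$$
belongs to $\mathcal R$. Its scalar product with $z$ vanishes, which gives (ii). ∎

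Call $f,g\in\mathcal H_0$ *compatible* if they are far and
$$\gcd(f,M_gN_g)=\gcd(g,M_fN_f)=1.$$
By (9), (G3) and Lemma 6(i), the number of incompatible ordered pairs is at most
$$|\mathcal H_0|(2+2q^{1/8})\eta q^k\le|\mathcal H_0|q^{k-1/4}.$$
Delete from $\mathcal H_0$ each element that is incompatible with more than $q^k/100$ elements. At most $100q^{-1/4}|\mathcal H_0|$ elements are deleted, so the remaining set $\mathcal H$ has size at least $q^k/10$.

For $f\in\mathcal H$, let $\mathcal E_f$ be the set of members of $\mathcal H$ incompatible with $f$. It contains $f$ and has size at most $q^k/100$.

### 5.2. Sieving out nonconstant relations

The point of the next lemma is that, if a prime $v$ divides $C$ in a relation $Af+Bg+Ch=0$, then the ratio $A:B$ modulo $v$ does not depend on $h$. Excluding one event for each $v$ therefore removes all such relations at once.

**Lemma 7.** *Fix $f\in\mathcal H$. For each $g\in\mathcal H\setminus\mathcal E_f$ there is a set $K_g^*\subset K_f\cap K_g$ such that:*

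*(i) $\Pr(K_g^*\mid K_f\cap K_g)\ge k^{-6}$;*

*(ii) if $h\in\mathcal H\setminus\mathcal E_f$, $\ h\notin\langle f,g\rangle$ and $U_h\cap(U_f+U_g)\ne0$, then $K_g^*\cap K_h=\varnothing$.*

*Proof.* For $v\in\mathcal P$ define
$$(\phi_v,\psi_v)=\begin{cases}(f,g)&\text{if }v\nmid\gcd(f,g),\\(M_fN_g,\ M_gN_f)&\text{if }v\mid\gcd(f,g).\end{cases}$$
The two forms have equal degree, and $v$ does not divide both. In the second case this follows from the compatibility of $f$ and $g$.

Write $a=\deg v$ and set
$$J_v=\{(A,B)\in S_{k-1+a}^2:v\mid A\phi_v+B\psi_v\}.$$
The forms of any fixed degree at least $a$, taken modulo $v$, form a space of dimension $a$. If, say, $v\nmid\phi_v$, then multiplication by $\phi_v$ is injective modulo $v$. So the defining condition has rank $a$. Thus $\dim J_v=2k+a$, and $J_v$ contains $(vS_{k-1})^2$ with codimension $a$.

In both cases $v\mid Af+Bg$ for all $(A,B)\in J_v$. We may therefore define
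$$E_v=\{(Af+Bg)/v:(A,B)\in J_v\}\subset S_{D+k-1}.$$
Since $f,g$ are far, the map $J_v\to E_v$ is injective. So $E_v$ contains $U_f+U_g$ with codimension $\deg v$. Put
$$K_g^*=(K_f\cap K_g)\setminus\bigcup_{v\in\mathcal P}E_v^\perp.$$

*Proof of (i).* Take at most $s-1$ distinct primes $v_i\in\mathcal P$. Suppose that
$$\sum_i\frac{A_if+B_ig}{v_i}=A_0f+B_0g,\qquad(A_i,B_i)\in J_{v_i},\quad A_0,B_0\in S_{k-1}.$$
Clearing denominators gives a relation between $f$ and $g$ of degree at most $s(k-1)\le L$. It must be trivial, so $\sum_iA_i/v_i=A_0$ and $\sum_iB_i/v_i=B_0$. Hence $v_i$ divides $A_i$ and $B_i$ for every $i$. This shows that the spaces $E_{v_i}/(U_f+U_g)$ are linearly independent.

Conditionally on $K_f\cap K_g$, the events $E_v^\perp$ are therefore $(s-1)$-wise independent, with probabilities $p_v$. Let $\sigma_i$ be the $i$th elementary symmetric function of the numbers $p_v$, $v\in\mathcal P$. Since $s$ is even, the Bonferroni inequalities give
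$$\Pr(K_g^*\mid K_f\cap K_g)\ge\sum_{i=0}^{s-1}(-1)^i\sigma_i\ge\prod_{v\in\mathcal P}(1-p_v)-\sigma_s.$$
The second inequality is Bonferroni's upper bound for fully independent events with the same probabilities. By (6) and $s\ge24\log k$,
$$\sigma_s\le\frac{(3\log k)^s}{s!}\le(e/8)^s\le e^{-s}\le k^{-24}.$$
The probability is thus at least $k^{-5}-k^{-24}\ge k^{-6}$.

*Proof of (ii).* Choose a relation $Af+Bg+Ch=0$ with $A,B,C\in S_j$, $C\ne0$ and $j$ minimal. The hypotheses give $1\le j\le k-1$. Let $v$ be a prime factor of $C$, of degree $a$. Then $v\in\mathcal P$, and by minimality $v$ does not divide both $A$ and $B$.

We claim that
$$v\mid A\phi_v+B\psi_v.\tag{15}$$
If $v\nmid\gcd(f,g)$, this is immediate from the relation. Otherwise Lemma 6(ii) gives
$$N_h(A\phi_v+B\psi_v)=-CM_hN_fN_g.$$
Since $v\mid f$ and $h$ is compatible with $f$, we have $v\nmid N_h$. This proves (15).

By (15), $(PA,PB)\in J_v$ for every $P\in S_{k-1-j+a}$. This pair lies in $(vS_{k-1})^2$ exactly when $v\mid P$. These pairs therefore span the $a$-dimensional quotient $J_v/(vS_{k-1})^2$. Their images in $E_v$ are
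$$\frac{PAf+PBg}{v}=-P\,\frac Cv\,h\in U_h.$$
So $E_v\subset U_f+U_g+U_h$. It follows that $K_f\cap K_g\cap K_h\subset E_v^\perp$, which is disjoint from $K_g^*$. ∎

*Proof of Proposition 4 for $D>2L$.* Fix $f$ and $\mathcal S$ as in the proposition. On $K_f$, with uniform measure, put $Z=\sum_{g\in\mathcal S}1_{K_g^*}$. By Lemma 7(i) and (G1),
$$\mathbb EZ\ge k^{-6}/100,\qquad\Pr(Z>0)\le\eta.$$

A pair $g,h\in\mathcal S$ with $\langle f,g\rangle=\langle f,h\rangle$ contributes at most $q^{-k}$ to $\mathbb EZ^2$. For any other pair, Lemma 7(ii) shows that either the contribution is zero or the sum $U_f+U_g+U_h$ is direct. In the latter case the contribution is at most $q^{-2k}$. Hence
$$\mathbb EZ^2\le4+q^{-k}\operatorname{Col}_f(\mathcal S).$$
Since $q$ is large, (8) gives $\operatorname{Col}_f(\mathcal S)\gg q^k/\eta$. ∎

## 6. From rich lines to a projective $k$-space

Put $R=20\sqrt q$. Given a finite set $\mathcal H$ in a projective space over $\mathbb F_q$, call a line *rich* if it contains at least $R$ points of $\mathcal H$. Call two distinct points of $\mathcal H$ *joined* if the line through them is rich.

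**Lemma 8.** *Suppose that $|\mathcal H|\ge6Q_{k-1}$ and that every point of $\mathcal H$ is joined to at least $\frac34|\mathcal H|$ points. Then, for each $1\le m\le k$, some projective $m$-space contains at least $Rq^{m-1}/2$ points of $\mathcal H$.*

*Proof.* For $m=1$, take a rich line. Let $2\le m\le k$, and let $\Pi$ be an $(m-1)$-space containing $n\ge Rq^{m-2}/2$ points of $\mathcal H$.

Call a point of $\mathcal H$ *friendly* if it is joined to at least $n/2$ points of $\mathcal H\cap\Pi$. There are at most $n|\mathcal H|/4$ non-joined pairs in $(\mathcal H\cap\Pi)\times\mathcal H$. So at least half the points of $\mathcal H$ are friendly. Since $n\le Q_{k-1}$, at least $|\mathcal H|/3$ friendly points lie outside $\Pi$.

The sets $\Pi'\setminus\Pi$, for $m$-spaces $\Pi'\supset\Pi$, partition the complement of $\Pi$. Hence we can choose $\Pi'$ so that $\mathcal H\cap(\Pi'\setminus\Pi)$ is nonempty and at least a third of its points are friendly. Put $n'=|\mathcal H\cap\Pi'|$.

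A friendly point of $\Pi'\setminus\Pi$ lies on at least $n/2$ distinct rich lines in $\Pi'$. It is therefore joined to at least $(R-1)n/2\ge Rn/4$ points of $\Pi'$. In particular $n'\ge2n$, so there are at least $n'/6$ such friendly points. Writing $n_\ell=|\mathcal H\cap\ell|$, we obtain
$$\sum_{\ell\subset\Pi'\text{ rich}}n_\ell^2\ge\frac{n'}6\cdot\frac{Rn}4\ge\frac{400}{48}q^{m-1}n'>8q^{m-1}n'.\tag{16}$$

Now sum over all lines of $\Pi'$. Counting incidences gives
$$\sum_\ell n_\ell=n'Q_{m-1},\qquad\sum_\ell n_\ell(n_\ell-1)=n'(n'-1).$$
The mean of $n_\ell$ is $\mu=n'(q+1)/Q_m\le n'/q^{m-1}$. Since $(q+1)Q_{m-1}\ge Q_m$,
$$\sum_\ell(n_\ell-\mu)^2=n'Q_{m-1}+n'(n'-1)-\mu n'Q_{m-1}\le2q^{m-1}n'.$$

If $n'<Rq^{m-1}/2$, then $\mu<R/2$. Every rich line then satisfies $n_\ell\le2(n_\ell-\mu)$. The left side of (16) would be at most $8q^{m-1}n'$, a contradiction. ∎

**Corollary 9.** *Some projective $k$-space contains at least $10q^{k-1/2}$ points of $\mathcal G$.*

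*Proof.* If $D\le k$, then (G0) forces $D=k$, and $\mathbb P(S_k)$ contains all of $\mathcal G$.

Otherwise take $\mathcal H$ from Proposition 4. For $f\in\mathcal H$, let $\mathcal S$ be the set of points of $\mathcal H\setminus\mathcal E_f$ not joined to $f$. Then
$$\operatorname{Col}_f(\mathcal S)\le R|\mathcal S|\le40q^{k+1/2}.$$
If $|\mathcal S|\ge q^k/100$, Proposition 4 gives $\operatorname{Col}_f(\mathcal S)\gg\kappa^{-1}q^{k+1/2}$. This is impossible when $c_1$ is large enough.

Thus $f$ is joined to all but at most $q^k/50\le|\mathcal H|/4$ points of $\mathcal H$. Also $|\mathcal H|\ge q^k/10\ge6Q_{k-1}$. Apply Lemma 8 with $m=k$. ∎

## 7. Proofs of the main results

**Proof of Theorem B.** Return to the original cover $\mathcal F$ and its original degree $D$. Multiply the subspace from Corollary 9 by $e_0$. This gives a $(k+1)$-dimensional space $W\subset S_D$ with
$$n:=|\mathcal F\cap\mathbb P(W)|\ge10q^{k-1/2}.$$

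We first show that few members of $\mathcal F$ lie outside $W$. Let $h\in\mathcal F\setminus\mathbb P(W)$. By (2), the kernels of the points of $\mathbb P(W)$ cover $K_h$. Those belonging to $\mathcal F$ cover at most a proportion $\beta(h)$. Applying Lemma 1(b) to the others gives
$$1\le\beta(h)+(Q_k-n)q^{-k}+k^2/q.$$
Since $Q_kq^{-k}\le1+2/q$, it follows that
$$\beta(h)\ge10q^{-1/2}-(k^2+2)/q\ge2q^{-1/2}.$$
By (7),
$$|\mathcal F\setminus\mathbb P(W)|\le\kappa q^k.\tag{17}$$

Now suppose that some $h\in\mathbb P(W)$ is missing from $\mathcal F$. We bound the proportion of $K_h$ covered by three classes of members of $\mathcal F$.

1. *Members in $\mathbb P(W)$.* Write $W=\langle h\rangle\oplus W_1$. Such a member has the form $w=\gamma h+w_1$ with $0\ne w_1\in W_1$, and $K_h\cap K_w\subset K_{w_1}$. By Lemma 1(b) applied to $W_1$, these members cover at most $Q_{k-1}q^{-k}+k^2/q\le(k^2+2)/q$.

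2. *Members near $h$.* By Lemma 1(a), these cover at most $1-k^{-5}$.

3. *All remaining members.* Each covers exactly $q^{-k}$. By (17), together they cover at most $\kappa$.

The total is at most
$$1-k^{-5}+\kappa+(k^2+2)/q<1.$$
This contradicts the assumption that $\mathcal F$ is a cover. Hence $\mathbb P(W)\subset\mathcal F$. The converse was proved in (2), so the theorem holds with $c_0=\max(c_1,c_2)$. ∎

**Proof of Theorem A.** Choose $c$ so that $k^{ck}\ge4k^{2c_0k}$ for all $k\ge2$. For $q\ge k^{ck}$,
$$Q_k\le q^k+2q^{k-1}\le q^k+k^{-c_0k}q^{k-1/2}.$$
By Theorem B, any set of at most $Q_k$ monic polynomials with loneliness less than $q^{-k}$ contains a projective $k$-space, and so equals it. Conversely, every such space has $Q_k$ elements and loneliness less than $q^{-k}$, by (2). ∎

**Proof of Proposition C.** Write $q=r^2$ and let
$$V=\Big\{\sum_{i=0}^{k+1}a_iT^i:\ a_0,\dots,a_{k-2}\in\mathbb F_q,\ \ a_{k-1},a_k,a_{k+1}\in\mathbb F_r\Big\}.$$
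This additive group has $q^{k+1/2}>q^k$ elements. For each functional $x$, the additive map $V\to\mathbb F_q^k$ given by $f\mapsto(x(T^if))_{0\le i<k}$ therefore has a nonzero kernel. So the monic normalisations of the nonzero elements of $V$ form a cover. Its size is
$$Q_{k-2}+q^{k-1}(q+r+1)=Q_k+q^{k-1/2}.$$

Suppose this cover contained $\mathbb P(W)$ with $\dim W=k+1$. The projection of $W$ to the coefficients $(a_{k-1},a_k,a_{k+1})$ would have dimension at least two. The subplane $\mathbb P^2(\mathbb F_r)$ would then contain a full line of $\mathbb P^2(\mathbb F_q)$. This is impossible, since every line meets the subplane in at most $r+1$ points. ∎
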